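\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T2A,T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\BC{\mathbb{C}}
\def\BF{\mathbb{F}}
\def\BN{\mathbb{N}}
\def\BQ{\mathbb{Q}}
\def\BZ{\mathbb{Z}}
\def\CA{\mathcal{A}}
\def\CF{\mathcal{F}}
\def\CO{\mathcal{O}}
\def\CS{\mathcal{S}}
\def\CV{\mathcal{V}}
\def\CW{\mathcal{W}}
\def\bn{{\boldsymbol{n}}}
\def\bs{\boldsymbol{\varsigma}}
\def\GL{\mathrm{GL}}
\def\Rep{\mathrm{Rep}}
\def\Spec{\mathrm{Spec}}
\def\Sym{\mathrm{Sym}}
\def\sym{\mathrm{sym}}
\def\BM{\mathrm{BM}}
\def\univ{\mathrm{univ}}
\def\loc{\mathrm{loc}}
\def\An{\mathcal{A}^{\mathrm{nilp}}}
\def\Sl{\mathcal{S}^{\mathrm{link}}}
\def\Sf{\mathcal{S}^{\mathrm{full}}}
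\DeclareMathOperator*{\Res}{Res}
\def\soft{{\fontencoding{T2A}\selectfont Ь}}
\def\hard{{\fontencoding{T2A}\selectfont Ъ}}

\begin{document}

\title[Shuffle realizations of preprojective CoHAs]{Shuffle realizations of the loop-nilpotent and the full preprojective cohomological Hall algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the loop-nilpotent cohomological Hall algebra (CoHA) of a tripled quiver embeds in the shuffle algebra exactly when no loop has equivariant weight zero, and we describe its image over $\BZ$ in this entire range. It follows that the shuffle realization of Jindal and Negu\c{t} holds if and only if their geometric assumption does. We then drop the nilpotency condition and give equations for the image of the full preprojective CoHA of any quiver, with rational coefficients but without inverting any equivariant parameter. Finally, we find a necessary and sufficient condition for the localized shuffle algebra to be spherically generated.
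\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $Q$ be a finite quiver with vertices $I$ and arrows $\Omega$. Its double $\bar Q$ has arrows $\bar\Omega=\{\alpha,\bar\alpha\}_{\alpha\in\Omega}$, and its triple $\tilde Q$ has one further loop $\omega_i$ for each $i\in I$. Let a torus $T$ scale $\alpha,\bar\alpha,\omega_i$ with weights $-u_\alpha,-u_{\bar\alpha},\hbar$, where
$$
u_\alpha+u_{\bar\alpha}=\hbar \quad\text{in}\quad R=H_T(\mathrm{pt},\BZ).
$$
The potential $\sum_{\alpha:i\to j}(\bar\alpha\alpha\omega_i-\omega_j\alpha\bar\alpha)$ is then $T$-invariant, and the theory of \cite{KS} produces $\BN^I$-graded $R$-algebras and homomorphisms
\begin{equation}\label{eqn:maps}
\An\longrightarrow\CA\longrightarrow\CV .
\end{equation}
Here $\CA$ is the full preprojective CoHA, $\An$ is its version with all the $\omega_i$ nilpotent, and $\CV$ is the big shuffle algebra of color-symmetric polynomials. We write $\iota$ for either map to $\CV$.

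Jindal and Negu\c{t} \cite[Theorem 1.1]{JN} proved that $\iota$ identifies $\An$ with an explicit subalgebra $\CS\subset\CV$, under a genericity hypothesis that they call Assumption \soft. We will meet three weaker hypotheses, listed in increasing order of strength:
\begin{align}
&\hbar\neq0\text{ and }u_\alpha\notin\{0,\hbar\}&&\text{for every loop }\alpha\in\Omega,\label{eqn:weak}\\
&\hbar\neq0\text{ and }u_\alpha\notin\BZ\hbar&&\text{for every loop }\alpha\in\Omega,\label{eqn:geom}\\
&\hbar\neq0\text{ and }u_\alpha\notin\BQ\hbar&&\text{for every loop }\alpha\in\Omega.\label{eqn:strong}
\end{align}
Condition \eqref{eqn:weak} says that no loop of $\tilde Q$ has weight zero, and \eqref{eqn:geom} is the ``geometric assumption'' of \cite{JN}. Assumption \soft\ implies \eqref{eqn:strong}, and it also constrains pairs of loops and pairs of arrows between the same vertices. This paper establishes:

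\begin{itemize}[leftmargin=*]
\item the shuffle realization of $\An$ under \eqref{eqn:weak}, which is optimal;
\item the shuffle realization of the full CoHA $\CA\otimes\BQ$;
\item an exact criterion for spherical generation after localization.
\end{itemize}

\subsection{The loop-nilpotent CoHA}

The algebra $\CS$ is defined by specializing the variables of a polynomial $E$ to strings $x,x+\hbar,\dots,x+(k-1)\hbar$. For each collection of strings $P$, the result $\Spec_P(E)$ must be divisible by a certain product $D_P$. For special parameters $D_P$ can vanish, and then the quotient carries information that $\Spec_P(E)$ has lost. In Subsection \ref{sub:links} we define $\Sl\subseteq\CS$ by building up the strings one step at a time, and dividing at every step.

\begin{theorem}\label{thm:nilp}
For any $Q$ and $T$, the map $\iota:\An\to\CV$
\begin{enumerate}[label=(\alph*)]
\item has image $\Sl$;
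\item is injective if and only if \eqref{eqn:weak} holds;
\item is an isomorphism onto $\CS$ if and only if \eqref{eqn:geom} holds.
\end{enumerate}
\end{theorem}

The $K$-theoretic isomorphism of \cite[Theorem 2.7]{JNK} is conjectured there to hold without Assumption \soft. Part (c) settles the cohomological form of this question.

\subsection{The full CoHA}

The subscript $\BQ$ will denote tensoring with $\BQ$. For any dimension vector $\bn\in\BN^I$, put
\begin{equation}\label{eqn:kappa}
\kappa=\prod_{(\alpha:i\to j)\in\Omega}\ \prod_{\substack{a\leq n_i,\ b\leq n_j\\(i,a)\neq(j,b)}}(z_{jb}-z_{ia}-u_\alpha).
\end{equation}
An \emph{expansion} of a rational function is its Laurent series in a region where the variables are totally ordered, each much larger than the next. Let $\Sf\subset\CV_\BQ$ consist of the polynomials $E$ such that:

\begin{enumerate}[label=(\roman*)]
\item for every $P$, $\Spec_P(E)$ is divisible by the product of linear forms $N_P$ of \eqref{eqn:N};
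\item in every expansion of $E/\kappa$, the coefficient of any monomial with $k$ negative exponents is divisible by $\hbar^k$.
\end{enumerate}

Let $T_\univ$ be the torus for which $\hbar$ and $\{u_\alpha\}_{\alpha\in\Omega}$ form a basis of the characters. Any $T$ acts through a homomorphism $T\to T_\univ$. The subscript ``univ'' will refer to this torus.

\begin{theorem}\label{thm:full}
If $\hbar\neq0$, then the map $\iota:\CA_\BQ\to\CV_\BQ$
\begin{enumerate}[label=(\alph*)]
\item is injective if and only if \eqref{eqn:weak} holds;
\item is an isomorphism onto $\Sf$ if and only if \eqref{eqn:strong} holds.
\end{enumerate}
For any $T$ whatsoever, $\CA_\BQ\cong\Sf_\univ\otimes_{R_\univ}R$.
\end{theorem}

For $T=T_\univ$, the algebra $\CA_\BQ$ is, up to a sign twist, the positive half of the Maulik--Okounkov Yangian \cite{BD,SV2}. Theorem \ref{thm:full} thus cuts the latter out by explicit linear conditions, for every quiver. We do not obtain a version of Theorem \ref{thm:full} over $\BZ$. When \eqref{eqn:strong} fails, we describe $\CA_\BQ$ only as a specialization of $\Sf_\univ$.

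\subsection{Spherical generation}

Let $\BF=\mathrm{Frac}(R)$ and $\CA_\loc=\CA\otimes_R\BF$. Under \eqref{eqn:weak}, we will see that $\CA_\loc\cong\Sl\otimes_R\BF$. The \emph{weight} of a path in $\bar Q$ is the sum of the $u_\alpha$ over its arrows, and closed paths are assumed non-empty. We call $Q$ a \emph{cycle} if its underlying graph is one; this includes the Jordan and Kronecker quivers.

\begin{theorem}\label{thm:spherical}
Let $Q$ be connected and assume \eqref{eqn:weak}. Then $\CA_\loc$ is generated by the one-variable elements $\{z_{i1}^k\}_{i\in I,k\geq0}$ if and only if either
\begin{itemize}[leftmargin=*]
\item $Q$ is not a cycle, and no closed path in $\bar Q$ has weight zero; or
\item $Q$ is a cycle, and going once around it in either direction has non-zero weight.
\end{itemize}
\end{theorem}

\subsection{Relation to other work}

The conditions defining $\CS$ come from \cite{Nint,JNK,JN}. For universal parameters, Muthiah and Weekes \cite{MW} independently matched a shuffle algebra of this kind with a limit of quantized zastava spaces. Sufficient conditions for the injectivity of $\iota$ appear in \cite{SV1,D}, and \cite[Theorem 3.5]{JN} proves it under \eqref{eqn:geom}. Spherical generation was proved in \cite{Ngen,MW} for universal parameters, and in \cite[Theorem 1.2]{JN} under Assumptions \soft\ and \hard. The latter forbids any non-trivial relation among the $u_\alpha,u_{\bar\alpha}$ with non-negative coefficients.

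For the full CoHA, \cite{JN} gives generators of the image of $\iota$ and, building on \cite{JNB}, equations for the BPS Lie algebra inside it. Equations for the whole image were known for Yangians of classical type, by Tsymbaliuk and Hu--Tsymbaliuk \cite{T,HT}. Their ``good'' elements are defined by $\hbar$-divisibility of specializations indexed by positive roots, and are a precursor of condition (ii). We are not aware of earlier equations for general quivers.

Several of our tools are borrowed. Deriving wheel conditions by restriction to subvarieties is an idea of Zhao \cite{Zh}, and we apply it to Kostant slices. The induction over partitions follows \cite{Nint,JNK,JN}, and our links are Zelevinsky's linked segments \cite{Ze}. Subsection \ref{sub:fractions} is a variant of the partial fraction theory of Brion and Vergne \cite{BV}, and Proposition \ref{prop:key} is close in spirit to Efimov's freeness theorem \cite{E} and its treatment in \cite{DM}.

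\section{Shuffle algebras}

This section is purely algebraic. We define $\Sl$, and then study the meaning of condition (ii) at $\hbar=0$.

\subsection{The big shuffle algebra}

We write $|\bn|=\sum_in_i$ and $\bn!=\prod_in_i!$, and let $\bs^i$ be the standard basis vectors of $\BN^I$. The algebra $\CV$ has graded pieces $\CV_\bn=R[z_{i1},\dots,z_{in_i}]^\sym_{i\in I}$ and product
\begin{equation}\label{eqn:mult}
E*E'=\frac1{\bn!\,\bn'!}\,\Sym\Bigg[E(z_{ia})_{a\leq n_i}\,E'(z_{jb})_{b>n_j}\prod_{i,j\in I}\prod_{a\leq n_i,\ b>n_j}\zeta_{ij}(z_{ia}-z_{jb})\Bigg],
\end{equation}
where $\Sym$ is the sum over all color-preserving permutations of the variables, and
$$
\zeta_{ij}(x)=\Big(\frac{x-\hbar}x\Big)^{\delta_{ij}}\prod_{(\alpha:i\to j)\in\bar\Omega}(-x-u_\alpha).
$$

\subsection{Small shuffle algebras}

An \emph{$I$-composition} $P$ of $\bn$ is a finite set of \emph{strings}. Each string $a$ has a color $i_a\in I$, a length $k_a\geq1$ and a variable $x_a$, and the lengths of the strings of color $i$ add up to $n_i$. Let $P_0$ be the composition with all lengths equal to $1$, and let $(n)$ be the one-string composition of $n\bs^i$. The map $\Spec_P$ sets the variables of color $i$ equal to the $x_a+s\hbar$ with $i_a=i$ and $0\leq s<k_a$. Put
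\begin{gather}
N_P=\prod_{a,b\in P}\ \prod_{(\alpha:i_a\to i_b)\in\Omega}\ \prod_{r\in\BZ}(x_b-x_a+r\hbar-u_\alpha)^{\chi_{k_a,k_b}(r)},\label{eqn:N}\\
D_P=\hbar^{|\bn|}N_P\prod_{a\in P}k_a!,\notag
\end{gather}
where $\chi_{k,k'}(r)=\max(0,\min(k,k',r+k-1,k'-r))$. The number of pairs $0\leq s<k$, $0\leq s'<k'$ with $s'-s=r$ is $\max(0,\min(k,k',r+k,k'-r))$, which equals
\begin{equation}\label{eqn:count}
\chi_{k,k'}(r)+\begin{cases}1&\text{if }-k<r\leq\min(0,k'-k),\\0&\text{otherwise.}\end{cases}
\end{equation}

Following \cite[Definition 2.3]{JN}, $\CS\subset\CV$ consists of those $E$ for which $\Spec_P(E)$ is a multiple of $D_P$ for every $P$. By \cite[Theorem 2.4]{JN}, under \eqref{eqn:geom} it is the subalgebra generated by the elements
\begin{equation}\label{eqn:e}
g\cdot e_\bn,\qquad\text{where }g\in\CV_\bn\text{ and } e_\bn=\prod_{i\in I}\prod_{a,b\leq n_i}(z_{ib}-z_{ia}+\hbar).
\end{equation}
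Let $\CW\subset\CV_\BQ$ be defined by condition (i) alone. If $\hbar\neq0$, then
\begin{equation}\label{eqn:W}
\CS_{\BQ,\bn}=\hbar^{|\bn|}\CW_\bn,
\end{equation}
so $\CW$ is a subalgebra under \eqref{eqn:geom}.

\subsection{Links}\label{sub:links}

A \emph{link} of $P$ is a triple $(a,b,c)$, where $a\neq b$ are strings of the same color $i$ and $c$ is an integer with
$$
\max(0,k_b-k_a)<c\leq k_b .
$$
Put $d=c+k_a-k_b>0$ and $m=\min(c,d)$. On the hyperplane $x_a=x_b+c\hbar$, the strings $b$ and $a$ occupy the intervals $[0,k_b)$ and $[c,k_b+d)$, measured from $x_b$ in units of $\hbar$. Let $P'$ be obtained by replacing these with their union $[0,k_b+d)$ and their intersection $[c,k_b)$. Thus the new lengths are
$$
k_b'=k_a+c,\qquad k_a'=k_b-c,
$$
and $a$ is discarded if $k'_a=0$. Then $P'$ strictly dominates $P$, and $\Spec_P=\Spec_{P'}$ on the hyperplane. To the link we attach the polynomial
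\begin{multline}\label{eqn:rho}
\rho=\prod_{\alpha:i\to i}\ \prod_{-m<r\leq m}(r\hbar-u_\alpha)\\
\cdot\prod_{f\in P\setminus\{a,b\}}\prod_r\Bigg[\prod_{\alpha:i\to i_f}(x_f-x_b+r\hbar-u_\alpha)\prod_{\alpha:i_f\to i}(x_b-x_f+(1-r)\hbar-u_\alpha)\Bigg].
\end{multline}
All arrows are in $\Omega$, and in the second line $\max(-c,k_f-k_b-d)<r\leq\min(0,k_f-k_b)$.

\begin{lemma}\label{lem:rho}
On the hyperplane $x_a=x_b+c\hbar$, we have $N_{P'}=\rho N_P$.
\end{lemma}

\begin{proof}
We may take $T=T_\univ$, so that no factor vanishes. Let $\kappa_P$ be the product \eqref{eqn:N} with $\chi$ replaced by the second summand of \eqref{eqn:count}. Then $N_P\kappa_P$ is the image under $\Spec_P$ of a polynomial independent of $P$, so $N_{P'}/N_P=\kappa_P/\kappa_{P'}$.

Fix $r$, and let $\theta(y)$ be $1$ if $r\leq y$ and $0$ otherwise. An arrow from a string $[s,t)$ to a string $[s',t')$ contributes the factor containing $r\hbar$ to $\kappa_P$ with multiplicity
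$$
\theta(s'-s)\theta(t'-t)-\theta(s'-t).
$$
This remains true for empty strings. Passing from $P$ to $P'$ exchanges two right endpoints, so the terms $\theta(s'-t)$ cancel in the ratio. Writing a third string $f$ as $[0,k_f)$, the remaining multiplicities are
\begin{align*}
&(\theta(c)-\theta(-c))\,(\theta(d)-\theta(-d))&&\text{within }\{a,b\},\\
&(\theta(0)-\theta(-c))\,(\theta(k_f-k_b)-\theta(k_f-k_b-d))&&\text{from }\{a,b\}\text{ to }f,\\
&(\theta(c)-\theta(0))\,(\theta(k_b+d-k_f)-\theta(k_b-k_f))&&\text{from }f\text{ to }\{a,b\}.
\end{align*}
These give the three products in \eqref{eqn:rho}, after replacing $r$ by $1-r$ in the last.
\end{proof}

\begin{definition}
A \emph{linked family} of degree $\bn$ assigns a polynomial $E_P\in R[x_a]_{a\in P}$ to each $I$-composition $P$ of $\bn$, compatibly with relabeling the strings, so that
\begin{equation}\label{eqn:link}
k_a!\,k_b!\,E_P=k_a'!\,k_b'!\,\rho\,E_{P'}\qquad\text{on }x_a=x_b+c\hbar
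\end{equation}
for every link of every $P$. Let $\Sl_\bn\subset\CV_\bn$ be the set of polynomials $\hbar^{|\bn|}E_{P_0}$ that arise from linked families.
\end{definition}

\begin{lemma}\label{lem:determined}
Under \eqref{eqn:weak}, a linked family is determined by $E_{P_0}$. On the other hand, if $u_\alpha\in\{0,\hbar\}$ for a loop $\alpha$ at $i$, then for any $n\geq2$ the formulas
\begin{equation}\label{eqn:delta family}
E_{(n)}=1,\qquad E_P=0\ \text{ for }P\neq(n)
\end{equation}
define a linked family of degree $n\bs^i$.
\end{lemma}

\begin{proof}
Any $P'\neq P_0$ is obtained from a composition with one more string by a link with $k_a=1$ and $c=k_b$. For such a link $m=1$, so $\rho\neq0$ under \eqref{eqn:weak}, and \eqref{eqn:link} determines $E_{P'}$ recursively. If $u_\alpha\in\{0,\hbar\}$, then $\rho=0$ for all links of color $i$. Since $(n)$ has no links, both sides of \eqref{eqn:link} always vanish for \eqref{eqn:delta family}.
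\end{proof}

\subsection{Partial fractions}\label{sub:fractions}

Let $K$ be a field of characteristic $0$ and $\{z_v\}_{v\in J}$ a set of $n\geq1$ variables. A \emph{fraction} is an expression $p/(\ell_1^{m_1}\cdots\ell_r^{m_r})$, where $p\in K[z]$, all $m_s\geq1$, and the $\ell_s$ are pairwise non-proportional forms $z_v-z_w-c$ with $v\neq w$ and $c\in K$. Its \emph{graph} has vertex set $J$, and one edge $vw$ for each of these forms. Let $\CF$ be the span of all fractions, and $\CF_j$ the span of those whose graph has at least $n-j$ connected components. Thus $\CF_{n-1}=\CF$.

Let $\pi$ be a set partition of $J$, with $|\pi|$ blocks. Write $G_\pi$ for the span of the fractions with numerator $1$ whose graph has the blocks of $\pi$ as its components. Put $s_B=\sum_{v\in B}z_v$ for $B\in\pi$, and let $\CF_{\pi,d}$ be the set of sums
\begin{equation}\label{eqn:component}
\sum_{|\mu|=d}g_\mu\prod_{B\in\pi}s_B^{\mu_B},\qquad g_\mu\in G_\pi .
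\end{equation}
Given $\pi$, we write $f(z+ty)$ for the substitution $z_v\mapsto z_v+ty_B$, where $v\in B\in\pi$.

\begin{lemma}\label{lem:decomposition}
We have $\CF_j=\bigoplus_{|\pi|\geq n-j}\bigoplus_{d\geq0}\CF_{\pi,d}$. Moreover, let $f$ be a finite sum of elements $f_{\pi,d}\in\CF_{\pi,d}$, and let \eqref{eqn:component} be a non-zero summand for which $(d,|\pi|)$ is lexicographically maximal. Then as $t\to\infty$,
\begin{equation}\label{eqn:leading}
f(z+ty)=t^d\sum_{|\mu|=d}g_\mu\prod_{B\in\pi}(|B|y_B)^{\mu_B}+O(t^{d-1}).
\end{equation}
\end{lemma}

\begin{proof}
If the graph of a fraction has components $\pi$, then $K[z]$ is generated by the $s_B$ and the forms in the denominator. The fraction is therefore an element of $\sum_d\CF_{\pi,d}$ plus fractions with smaller denominators. By induction, the stated subspaces span $\CF_j$.

The substitution fixes $G_\pi$. Any other summand $f_{\pi',d'}$ becomes $O(t^{d'})$. It is even $O(t^{d'-1})$ unless $\pi'$ refines $\pi$, because otherwise each of its graphs has an edge joining two blocks of $\pi$. If $d'=d$ and $\pi'$ refines $\pi$, then $\pi'=\pi$ by maximality. This proves \eqref{eqn:leading}. In particular $f\neq0$, so the sum is direct.
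\end{proof}

We say that $f\in\CF$ has \emph{depth} $\leq j$ if no expansion of $f$ contains a monomial with more than $j$ negative exponents.

\begin{lemma}\label{lem:depth}
An element of $\CF$ has depth $\leq j$ if and only if it lies in $\CF_j$.
\end{lemma}

\begin{proof}
In an expansion of a fraction, the smallest variable of each component has only non-negative exponents. So elements of $\CF_j$ have depth $\leq j$. For the converse, it suffices to prove for $k\geq 1$ that any $f\in\CF_k$ of depth $\leq k-1$ lies in $\CF_{k-1}$.

First, $\CF_k$ is spanned by fractions whose graph is a forest with at most $k$ edges. Indeed, a cycle in the graph gives a relation $\ell_1\pm\dots\pm\ell_q=c$. Multiply the fraction by $1=(\ell_1\pm\dots\pm\ell_q)/c$ if $c\neq0$, and by $1=\mp\ell_2/\ell_1\mp\dots\mp\ell_q/\ell_1$ if $c=0$. After enough repetitions, each term has lost an edge of the cycle.

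For a forest with $k$ edges, the forms $\ell_1,\dots,\ell_k$ are part of a coordinate system, and cut out an affine subspace $\Lambda$. Let $\Phi_\Lambda$ be the span of the fractions $1/(\ell_1\cdots\ell_k)$ over all such forests with a given $\Lambda$. The spaces $\Phi_\Lambda$ generate $\CF_k/\CF_{k-1}$ over the Weyl algebra $K[z,\partial_z]$. In this quotient, $\Phi_\Lambda$ is killed by the ideal of $\Lambda$ and by the constant vector fields parallel to $\Lambda$. Let $\delta_\Lambda$ be the cyclic module with these relations. We obtain a surjection
$$
\bigoplus_\Lambda\delta_\Lambda\otimes\Phi_\Lambda\longrightarrow\CF_k/\CF_{k-1}.
$$
Neither $z_v$ nor $\partial_{z_v}$ increases depth, so the elements of depth $\leq k-1$ form a submodule of the target. The delta modules $\delta_\Lambda$ are simple and pairwise non-isomorphic, with endomorphism ring $K$. Hence the preimage of this submodule is $\bigoplus\delta_\Lambda\otimes\Phi'_\Lambda$ for certain subspaces $\Phi'_\Lambda\subseteq\Phi_\Lambda$. It remains to show that any $\phi\in\Phi_\Lambda$ of depth $\leq k-1$ is zero.

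Translations preserve depth, so we may assume $0\in\Lambda$. Then $\Phi_\Lambda$ is spanned by products of spanning trees on the blocks of a fixed partition, with all constants $c$ equal to $0$. Choose a root in each block. If a vertex $w$ has two children $v,v'$, apply
$$
\frac1{(z_v-z_w)(z_{v'}-z_w)}=\frac1{(z_v-z_{v'})(z_{v'}-z_w)}+\frac1{(z_{v'}-z_v)(z_v-z_w)},
$$
which increases the sum of the distances to the root. Thus $\phi$ is a linear combination of products, over the blocks, of chains $1/((z_{v_1}-z_{v_2})\cdots(z_{v_{q-1}}-z_{v_q}))$ ending at the root $v_q$.

Pick one such product, and expand with $z_{v_1}\gg\dots\gg z_{v_q}$ along each of its chains. The monomial $\prod_{v\text{ not a root}}z_v^{-1}$ has coefficient $1$ in this product and $0$ in all the others: the largest variable of a block can have exponent $-1$ only if it starts the chain, and one continues inductively. This monomial has $k$ negative exponents, so all coefficients of the linear combination vanish.
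\end{proof}

\subsection{Specialization}

Assume \eqref{eqn:strong}. Let $\CO$ be the localization of $R_\BQ$ at the prime ideal $(\hbar)$, and $K$ its residue field. Let $\bar\CW$ be the image of $\CW\otimes\CO$ in $\CV\otimes_RK$, and $\bar\CW_+$ its part of non-zero degree.

\begin{proposition}\label{prop:key}
Let $E\in\bar\CW_\bn$ and $0\leq j<n=|\bn|$. If $E/\kappa$ has depth $\leq j$, then $E$ is a sum of shuffle products of $n-j$ elements of $\bar\CW_+$.
\end{proposition}

\begin{proof}
Let $J$ index the variables $z_{ia}$. For $B\subseteq J$, let $\kappa_B$ and $\bar\CW_B$ be the product \eqref{eqn:kappa} and the graded piece of $\bar\CW$ in the variables of $B$, and put $A_B=\kappa_B^{-1}\bar\CW_B$. At $\hbar=0$, the product of the $\zeta$'s in \eqref{eqn:mult} is, up to sign, the part of $\kappa$ that joins the two groups of variables. Therefore, for any partition $\pi$ of $J$,
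\begin{equation}\label{eqn:sym}
\Sym\Big(\bigotimes_{B\in\pi}A_B\Big)\subseteq\kappa^{-1}(\bar\CW_+)^{|\pi|}.
\end{equation}

Condition (i) for a polynomial implies condition (i) in the variables of $B$, coefficient by coefficient in the other variables: add a string of length $1$ for each of the latter. It is also preserved by translating all the variables of $B$ simultaneously. Applying this to each block and intersecting the resulting $K$-subspaces gives $E(z+ty)\in(\bigotimes_B\bar\CW_B)[t,y]$. Moreover, $\kappa(z+ty)$ is $\prod_B\kappa_B(z)$ times a polynomial in $t$ whose leading coefficient lies in $K[y]$. So if $f=E/\kappa\neq0$, the leading coefficient of $f(z+ty)$ as $t\to\infty$ lies in $K(y)\otimes\bigotimes_BA_B$.

By Lemmas \ref{lem:decomposition} and \ref{lem:depth}, $f=\sum f_{\pi,d}$ with all $|\pi|\geq n-j$. Choose a non-zero summand with $(d,|\pi|)$ maximal. By \eqref{eqn:leading} and the previous paragraph, all its coefficients $g_\mu$ lie in $\bigotimes_BA_B$. Since $s_BA_B\subseteq A_B$, so does $f_{\pi,d}$.

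As $f$ is color-symmetric and the decomposition is direct, $\Sym(f_{\pi,d})$ is a positive integer times the sum of the $f_{\pi',d}$ over the orbit of $\pi$. By \eqref{eqn:sym}, this sum lies in $\kappa^{-1}(\bar\CW_+)^{n-j}$. Subtract it from $f$, and induct on the number of non-zero summands.
\end{proof}

\section{Cohomological Hall algebras}

We now turn to geometry. After constructing the linked family of a class in $\An$, we prove the three theorems of the introduction in order.

\subsection{Dimensional reduction}\label{sub:reduction}

Let $G=T\times\prod_i\GL_{n_i}$ act on
$$
X=\Big\{(\omega_i,\alpha)_{i\in I,\alpha\in\Omega}\Big\}=\mathfrak{gl}_\bn\times\Rep_\bn(Q).
$$
The matrix entries of $\omega_i$ and of $\alpha:i\to j$ have weights $z_{ib}-z_{ia}+\hbar$ and $z_{jb}-z_{ia}-u_\alpha$. Let $Z\subset X$ be defined by $\alpha\omega_i=\omega_j\alpha$ for all $\alpha:i\to j$, and let $Z^{\mathrm{nilp}}\subset Z$ be the locus where all $\omega_i$ are nilpotent. We rely on the following known facts.

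\begin{itemize}[leftmargin=*]
\item We have $\CA_\bn=H^\BM_G(Z)=H_G(X,X\setminus Z)$, and similarly for $\An_\bn$ and $Z^{\mathrm{nilp}}$. The homomorphisms \eqref{eqn:maps} are the push-forwards along $Z^{\mathrm{nilp}}\subset Z\subset X$. See \cite[Subsections 3.4 and 3.5]{JN}.

\item Up to a sign twist, $\CA$ is isomorphic to the Hall algebra $\bigoplus_\bn H_G^\BM(\mu_\bn^{-1}(0))$, where $\mu_\bn^{-1}(0)$ is the variety of $\bn$-dimensional modules over the preprojective algebra $\Pi_Q=\BC\bar Q/(\sum_{\alpha\in\Omega}[\alpha,\bar\alpha])$. See \cite[Appendix]{RS} and \cite{YZ}.

\item For trivial $T$, the rational homology groups above are pure of Tate type \cite[Theorem A]{D}, hence lie in even degrees. By the Leray--Hirsch theorem, for any $T$,
\begin{equation}\label{eqn:free}
\CA_\BQ\text{ is free over }R_\BQ\qquad\text{and}\qquad\CA_\BQ=\CA_{\univ,\BQ}\otimes_{R_\univ}R.
\end{equation}
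\end{itemize}

The characteristic polynomials of the $\omega_i$ map $Z\setminus Z^{\mathrm{nilp}}$ to the non-zero vectors in a representation of $T$ with Euler class $\bn!\,\hbar^{|\bn|}$. This class therefore annihilates $H^\BM_G(Z\setminus Z^{\mathrm{nilp}})$, and so
\begin{equation}\label{eqn:loc}
\An\otimes_R\BF=\CA_\loc\qquad\text{if }\hbar\neq0.
\end{equation}

\subsection{Restriction to slices}

Fix an $I$-composition $P$ of $\bn$. Label the standard basis of $\bigoplus_i\BC^{n_i}$ as $v_{a,s}\in\BC^{n_{i_a}}$, for $a\in P$ and $0\leq s<k_a$, and let $M_a$ be the span of the $v_{a,s}$ with a given $a$. Embed $T_P=T\times(\BC^*)^P$ in $G$ by giving $v_{a,s}$ the weight $x_a+s\hbar$. Restriction from $G$ to $T_P$ is then $\Spec_P$. This torus fixes the nilpotent operator
$$
\omega_P:v_{a,s}\mapsto v_{a,s-1},\qquad v_{a,0}\mapsto0 .
$$
Let $L_P\subset\Rep_\bn(Q)$ be the fiber of $Z$ over $\omega_P$, a linear subspace. A map $M_a\to M_b$ commuting with $\omega_P$ is determined by the image of $v_{a,k_a-1}$, which can be any combination of the $v_{b,s}$ with $s<\min(k_a,k_b)$. Such maps thus have weights
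\begin{equation}\label{eqn:kernel}
x_b-x_a+r\hbar,\qquad -k_a<r\leq\min(0,k_b-k_a).
\end{equation}
By \eqref{eqn:count}, the Euler class of $\Rep_\bn(Q)/L_P$ is $N_P$.

Let $\Sigma_P\subset\mathfrak{gl}_\bn$ be the affine space of operators which agree with $\omega_P$ on the $v_{a,s}$ with $s>0$, and send each $v_{a,0}$ anywhere in $M_a$. Its weights are $\hbar,2\hbar,\dots,k_a\hbar$ for $a\in P$. Its elements are direct sums of companion matrices, so $\omega_P$ is the only nilpotent one. Hence $X_P=\Sigma_P\times\Rep_\bn(Q)$ satisfies
$$
X_P\cap Z^{\mathrm{nilp}}=\{\omega_P\}\times L_P .
$$
This is an affine subspace of $X_P$ with normal Euler class $D_P$. By the Thom isomorphism, the restriction of any $\gamma\in\An_\bn=H_G(X,X\setminus Z^{\mathrm{nilp}})$ to $X_P$ and $T_P$ is the Thom class times a unique polynomial
$$
\gamma_P\in R[x_a]_{a\in P}.
$$
This is so even if $D_P=0$. The construction commutes with relabeling the strings and with changing the torus $T$. Forgetting supports gives
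\begin{equation}\label{eqn:divisible}
\Spec_P(\iota(\gamma))=D_P\,\gamma_P,\qquad\text{and in particular}\qquad\iota(\gamma)=\hbar^{|\bn|}\gamma_{P_0}.
\end{equation}
Thus $\iota(\An)\subseteq\CS$ with no hypothesis on $T$.

\subsection{The image of the loop-nilpotent CoHA}

\begin{theorem}\label{thm:families}
For any $T$, we have $\An=\An_\univ\otimes_{R_\univ}R$. If $\hbar\neq0$, then $\gamma\mapsto(\gamma_P)_P$ is a bijection from $\An_\bn$ to the set of linked families of degree $\bn$.
\end{theorem}

\begin{proof}
Up to relabeling, compositions index the nilpotent orbits in $\mathfrak{gl}_\bn$. Order them totally, refining the dominance order. Let $Z_P\subset Z^{\mathrm{nilp}}$ be the part lying over the orbit of $\omega_P$, so that the unions $Z_{\leq P}$ and $Z_{<P}$ are closed. The stratum $Z_P$ is a vector bundle over the orbit, with fiber $L_P$. Modulo its unipotent radical, the stabilizer of $\omega_P$ in $G$ is $T$ times a product of general linear groups, with maximal torus $T_P$. Hence
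$$
H_G^\BM(Z_P)=R[x_a]^\sym_{a\in P}\cdot[Z_P],
$$
where we symmetrize over strings of the same color and length. These groups lie in even degrees, so there are exact sequences
\begin{equation}\label{eqn:ses}
0\to H^\BM_G(Z_{<P})\to H^\BM_G(Z_{\leq P})\to R[x_a]^\sym_{a\in P}\to0 .
\end{equation}
By induction, all their terms are free over $R$ and are obtained from $T_\univ$ by base change. This proves the first claim.

The normal space to $Z_P$ in $X$ at $(\omega_P,0)$ is $\mathfrak{gl}_\bn/[\mathfrak{gl}_\bn,\omega_P]\oplus\Rep_\bn(Q)/L_P$. The operator $\mathrm{ad}\,\omega_P$ maps $\mathrm{Hom}(M_a,M_b)$ to its twist by $\hbar$, with kernel \eqref{eqn:kernel}. Comparing characters, its cokernel has weights $x_b-x_a+c\hbar$ for $\max(0,k_b-k_a)<c\leq k_b$. So the normal Euler class is $D_P\Delta_P$, where
$$
\Delta_P=\prod_{\text{links }(a,b,c)\text{ of }P}(x_b-x_a+c\hbar).
$$
Let $\gamma\in H^\BM_G(Z_{\leq P})$ have image $g$ in \eqref{eqn:ses}. We claim that
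\begin{equation}\label{eqn:triangular}
\gamma_P=g\Delta_P\qquad\text{and}\qquad\gamma_{P''}=0\ \text{ for all }P''>P.
\end{equation}
The second equality holds because $X_{P''}$ misses $Z_{\leq P}$. For the first, restrict $\iota(\gamma)$ to the point $(\omega_P,0)$, which gives $D_P\gamma_P=gD_P\Delta_P$. For $T_\univ$ we can cancel $D_P$, and the general case follows by base change.

Similarly, \eqref{eqn:divisible} gives $D_P\gamma_P=D_{P'}\gamma_{P'}$ on the hyperplane of any link, for any $\gamma\in\An_\bn$. For $T_\univ$, the polynomial $N_P$ does not vanish there, so Lemma \ref{lem:rho} yields \eqref{eqn:link}. By base change, $(\gamma_P)$ is a linked family for every $T$. It determines $\gamma$, by \eqref{eqn:ses} and \eqref{eqn:triangular}.

Finally, assume $\hbar\neq0$. Take a non-zero linked family, and let $P$ be maximal with $E_P\neq0$. Each link of $P$ leads to some $P'>P$, so $E_P$ vanishes on its hyperplane by \eqref{eqn:link}. These hyperplanes are distinct because $\hbar\neq0$. Therefore $E_P=g\Delta_P$ with $g$ symmetric. Lift $g$ to $\gamma$ in \eqref{eqn:ses}, and subtract the family of $\gamma$. By \eqref{eqn:triangular} this lowers $P$, and surjectivity follows by induction.
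\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilp}]
If $\hbar=0$, then $\iota$ and $\Sl$ vanish in all non-zero degrees, and the three statements are clear. Let $\hbar\neq0$. Part (a) follows from Theorem \ref{thm:families} and \eqref{eqn:divisible}, and part (b) then follows from Lemma \ref{lem:determined}.

Assume \eqref{eqn:geom}. Any factor of $N_P$ that is constant on the hyperplane of a link has the form $r\hbar-u_\alpha$ there, for a loop $\alpha$. So $N_P$ is non-zero, and stays non-zero on each such hyperplane. By Lemma \ref{lem:rho}, for any $E\in\CS$ the polynomials $\Spec_P(E)/D_P$ form a linked family. Thus $\CS\subseteq\Sl$, and the opposite inclusion is \eqref{eqn:divisible}.

It remains to treat the case when \eqref{eqn:weak} holds, but $u_\alpha=l\hbar$ for some $l\in\BZ$ and some loop $\alpha$ at $i$. Choose $n>|l|+1$. Then $\chi_{n,n}(l)>0$, so $D_{(n)}=0$. For the subtorus $\{u_\alpha=0\}\subset T_\univ$, the family \eqref{eqn:delta family} comes from a class in the loop-nilpotent CoHA. Lift this class to $T_\univ$ and specialize it to $T$. We obtain $\gamma\in\An_{n\bs^i}$ with
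$$
\gamma_{(n)}\equiv1\quad\text{and}\quad\gamma_P\equiv0\ \text{ for }P\neq(n)\qquad\pmod\hbar .
$$
By \eqref{eqn:divisible}, $\iota(\gamma)/\hbar\in\CS$. If this element were in the image of $\iota$, injectivity would make $\gamma$ divisible by $\hbar$, contradicting $\gamma_{(n)}\equiv1$.
\end{proof}

\subsection{The image of the full CoHA}

In this subsection, coefficients are rational and $n=|\bn|\geq1$.

\begin{proposition}\label{prop:necessary}
We have $\iota(\CA_\BQ)\subseteq\Sf$.
\end{proposition}

\begin{proof}
Let $E\in\iota(\CA_{\BQ,\bn})$. The space $\{\omega_P\}\times\Rep_\bn(Q)$ meets $Z$ in $L_P$, so restricting to it proves (i).

For (ii), restrict to the maximal torus of $G$ and to the subspace $X'\subset X$ where $\omega$ is diagonal. For a set partition $\pi$ of the basis, let $Y_\pi\subset X'$ be the linear subspace where $\omega$ is scalar on each block and the arrows are block diagonal. Then $X'\cap Z=\bigcup_\pi Y_\pi$, and $[Y_\pi]=\hbar^{n-|\pi|}\kappa/\prod_{B\in\pi}\kappa_B$.

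Any class supported on this union lies in the ideal generated by the $[Y_\pi]$. To see this, approximate the classifying space by products of projective spaces and use weights \cite{De}. For any variety, $H_{k-1}^\BM$ has weights $>-k$. By Mayer--Vietoris, the weight $-k$ part of $H^\BM_k(\bigcup Y_\pi)$ therefore comes from the $Y_\pi$. As $H^\BM_k$ of the ambient space is pure of weight $-k$, strictness shows that this part accounts for the whole image. Hence
$$
\frac E\kappa=\sum_\pi\hbar^{n-|\pi|}\frac{p_\pi}{\prod_{B\in\pi}\kappa_B}\qquad\text{for some }p_\pi\in R_\BQ[z].
$$
The term indexed by $\pi$ has depth $\leq n-|\pi|$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Both $\CA_\BQ$ and $\An$ are torsion-free over $R$, so (a) follows from \eqref{eqn:loc} and Theorem \ref{thm:nilp}(b). The last assertion of the theorem follows from (b) and \eqref{eqn:free}. It remains to prove (b).

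Assume \eqref{eqn:strong}. Adding one scalar to all the $\omega_i$ defines a closed embedding $\mathbb A^1\times Z^{\mathrm{nilp}}\hookrightarrow Z$. Since $[0]=\hbar[\mathbb A^1]$, the class $[\mathbb A^1]\times\gamma$ maps to $\iota(\gamma)/\hbar$. By Theorem \ref{thm:nilp}(c) and \eqref{eqn:W}, we get $\hbar^{n-1}\CW_\bn\subseteq\iota(\CA_\BQ)$. Taking products, we find in degree $\bn$ that
\begin{equation}\label{eqn:powers}
\hbar^j(\CW_+)^{n-j}\subseteq\iota(\CA_\BQ),\qquad0\leq j<n.
\end{equation}
Let $E\in\Sf_\bn$. We prove by induction on $j\leq n-1$ that
\begin{equation}\label{eqn:induction}
E\in\iota(\CA_\BQ)\otimes\CO+\hbar^j\,\CW\otimes\CO .
\end{equation}
The case $j=0$ is condition (i). Suppose that $E-\hbar^jE'\in\iota(\CA_\BQ)\otimes\CO$ with $E'\in\CW\otimes\CO$. By Proposition \ref{prop:necessary}, $\hbar^jE'$ satisfies (ii) over $\CO$, so the reduction of $E'/\kappa$ modulo $\hbar$ has depth $\leq j$. Proposition \ref{prop:key} gives
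$$
E'=F+\hbar E'',\qquad F\in(\CW_+)^{n-j}\otimes\CO,\quad E''\in\CV\otimes\CO .
$$
By \eqref{eqn:strong}, every $N_P$ is coprime to $\hbar$, so $E''\in\CW\otimes\CO$. Applying \eqref{eqn:powers} to $\hbar^jF$ completes the induction step.

By \eqref{eqn:powers} and \eqref{eqn:induction} for $j=n-1$, we have $\hbar^{n-1}E=\iota(\gamma)$ and $sE=\iota(\gamma')$, for some $\gamma,\gamma'\in\CA_\BQ$ and some $s\in R_\BQ$ coprime to $\hbar$. Then $s\gamma=\hbar^{n-1}\gamma'$ by (a). Since $\CA_\BQ$ is free, $\hbar^{n-1}$ divides $\gamma$. Thus $E\in\iota(\CA_\BQ)$, as required.

Now suppose that \eqref{eqn:weak} holds, but that one of the $g$ loops of $Q$ at $i$ has $u_\alpha\in\BQ\hbar$. The non-zero constant
$$
N_{(2)}=\prod_{(\alpha:i\to i)\in\Omega}u_\alpha(u_\alpha-\hbar)\in\CV_{\BQ,2\bs^i}
$$
is divisible by $\hbar$, so it lies in $\Sf$. If it were in the image of $\iota$, then by \eqref{eqn:free} it would be the specialization of some $E\in\Sf_\univ$ of total degree $2g$. By (ii), $E\equiv c\kappa$ modulo $\hbar$ for some $c\in\BQ$, and the coefficient of $z_{i1}^{2g}$ shows that $c=0$. So $\Spec_{(2)}(E)$ is divisible by $\hbar N_{(2)}$ over $R_{\univ,\BQ}$, and vanishes for degree reasons. This is absurd, as it specializes to $N_{(2)}\neq0$.
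\end{proof}

\subsection{Spherical generation}

Assume that $Q$ is connected and that \eqref{eqn:weak} holds, and regard $\CA_\loc$ as a subalgebra of $\CV\otimes_R\BF$. We list the arrows of a path in the order in which they are traversed.

\begin{lemma}\label{lem:module}
If the condition in Theorem \ref{thm:spherical} fails, then $\Pi_Q$ has a simple module of finite dimension $\geq2$ whose isomorphism class is fixed by $T$.
\end{lemma}

\begin{proof}
It suffices to find a finite-dimensional module $M$, graded by characters of $T$ with $\deg\alpha=u_\alpha$, on which some closed path is not nilpotent. Indeed, $T$ then fixes the class of $M$, and being divisible, it fixes the class of each composition factor. Some arrow acts non-trivially on one of these factors. If this factor had dimension $1$, the arrow would be a loop of weight zero, contrary to \eqref{eqn:weak}.

A closed path $\alpha_1\cdots\alpha_N$ of weight zero defines a graded representation of $\bar Q$ with basis $\{v_s\}_{s\in\BZ/N}$: the arrow $\alpha_s$ sends $v_{s-1}$ to $v_s$, and the other arrows kill $v_{s-1}$. The path fixes $v_0$. The preprojective relation can only fail at a \emph{backtrack}, meaning an index $s\in\BZ/N$ with $\alpha_{s+1}=\bar\alpha_s$. So we are done if some closed path of weight zero has no backtracks. This covers the case when $Q$ is a cycle.

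In the remaining case, take a closed path of weight zero and delete backtracks until none are left. We obtain a closed path $C$ of weight $-m\hbar$ with $m>0$, whose length $N$ is positive since $\hbar\neq0$. Its reverse $\bar C$ has weight $(N+m)\hbar$. As $Q$ is connected and not a cycle, $C$ visits a vertex with at least three outgoing arrows in $\bar Q$, and we start $C$ there. Let $\alpha\neq\beta$ be the first arrows of $C$ and $\bar C$, and let $\eta$ be a third outgoing arrow. The closed path
$$
C^p\,\alpha\bar\alpha\,\bar C\,\beta\bar\beta\qquad\text{has weight}\qquad(N+m+2-pm)\hbar .
$$
The coefficient is positive for $p=1$ and negative for large $p$. Hence a concatenation of such paths has weight zero, and we form its representation as above.

The only backtracks are the displayed $\alpha\bar\alpha$ and $\beta\bar\beta$. For each backtrack $v_{s-1}\mapsto v_s\mapsto v_{s+1}$, add a basis vector $w$ with $\eta v_{s-1}=w$ and $\bar\eta w=\pm v_{s+1}$, the other arrows killing $w$. Choose the sign so that the relation holds on $v_{s-1}$. No other relation is affected, because $v_{s-1}$ is entered only by $\bar\alpha$ or $\bar\beta$, and $v_{s+1}$ is left only by $\alpha$ or $\beta$. The result is a graded $\Pi_Q$-module in which the path still fixes $v_0$.
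\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spherical}]
Suppose that the condition fails, and let $S\in\mu_\bn^{-1}(0)$ be given by Lemma \ref{lem:module}. The locus of simple modules is open and smooth. Restricting to it, and then to the point $S$, gives an $R$-linear map
$$
H^\BM_G(\mu_\bn^{-1}(0),\BQ)\longrightarrow H_{\mathrm{Stab}(S)}(\mathrm{pt},\BQ).
$$
It kills all products of two elements of non-zero degree, since these are supported on non-simple modules. It sends the class of the irreducible component through $S$ to $1$. The target is torsion-free over $R$, because $\mathrm{Stab}(S)$ is an extension of $T$ by $\BC^*$. So $\CA_\loc$ needs a generator in degree $\bn$, and $|\bn|\geq2$.

Suppose now that the condition holds. The elements \eqref{eqn:e} generate $\CS_\univ=\An_\univ$, so they generate $\CA_\loc$ by Theorem \ref{thm:families} and \eqref{eqn:loc}. Fix $\bn$ with $|\bn|\geq2$. The polynomials $g$ for which $ge_\bn$ is a sum of products of elements of smaller degree form an ideal $\mathfrak a\subseteq\CV_\bn\otimes\BF$, and it suffices to prove that $1\in\mathfrak a$. Put
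$$
\psi_j(t)=\prod_{b=1}^{n_j}(z_{jb}-t),\qquad\Psi_i(t)=\frac{\prod_{(\alpha:i\to j)\in\bar\Omega}\psi_j(t+u_\alpha)}{\psi_i(t)\psi_i(t+\hbar)},
$$
and let $c_i\neq0$ be the product of $u_\alpha u_{\bar\alpha}$ over the loops $\alpha\in\Omega$ at $i$. For $n_i\geq1$ and $k\geq0$, writing out \eqref{eqn:mult} gives
\begin{align*}
z_{i1}^k*e_{\bn-\bs^i}&=\pm\frac{e_\bn}{c_i}\sum_{a=1}^{n_i}\Res_{t=z_{ia}}t^k\Psi_i(t),\\
e_{\bn-\bs^i}*(z_{i1}-\hbar)^k&=\pm\frac{e_\bn}{c_i}\sum_{a=1}^{n_i}\Res_{t=z_{ia}-\hbar}t^k\Psi_i(t).
\end{align*}
So $\mathfrak a$ contains the sum of all finite residues of $t^k\Psi_i(t)$, which is the coefficient of $t^{-k-1}$ in the expansion of $\Psi_i$ at infinity. If $1\notin\mathfrak a$, the Nullstellensatz gives values $z_{ia}\in\bar\BF$ for which every $\Psi_i(t)$ is a polynomial.

At such a point, for each root $\xi$ of $\psi_i$ there is an arrow $\alpha:i\to j$ of $\bar Q$ such that $\xi+u_\alpha$ is a root of $\psi_j$. There are finitely many roots, so iterating produces a closed path of weight zero. This is a contradiction if $Q$ is not a cycle.

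If $Q$ is a cycle, write $I=\BZ/N$, and let $u_i$ be the parameter of the arrow $i\to i+1$ in one direction around it. The degrees of the polynomials $\Psi_i$ add up to $0$, which forces $\Psi_i=1$ for all $i$. In terms of $r_i(t)=\psi_{i+1}(t+u_i)/\psi_i(t)$, this reads
$$
r_i(t)=r_{i-1}(t+\hbar-u_{i-1}).
$$
Each $r_i$ is therefore invariant under translation by $\sum_j(\hbar-u_j)\neq0$, hence constant. Then the roots of each $\psi_i$ are invariant under translation by $\sum_ju_j\neq0$. So there are no roots, contradicting $|\bn|\geq2$.
\end{proof}

\section{Type A and Jordan quivers}

We illustrate the new conditions in the smallest cases where they matter.

\subsection{Type A}

Let $Q$ be $1\xrightarrow{\alpha}2\xrightarrow{\beta}3$, with $T=T_\univ$ and $\bn=(1,1,1)$. Then $\kappa=\ell\ell'$ for $\ell=z_{21}-z_{11}-u_\alpha$ and $\ell'=z_{31}-z_{21}-u_\beta$. Condition (i) is empty, and condition (ii) gives
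$$
\Sf_\bn=(\ell\ell',\ \hbar\ell,\ \hbar\ell',\ \hbar^2),\qquad\text{whereas}\qquad\CS_\bn=(\hbar^3).
$$
The four generators are the classes of the four irreducible components of $Z$.

\subsection{The Jordan quiver}

Write $u$ for the parameter of the loop. For $T=T_\univ$ and $n=2$, condition (i) says that $u(\hbar-u)$ divides $E(x,x+\hbar)$, and condition (ii) says that $(z_1-z_2)^2-u^2$ divides $E|_{\hbar=0}$. Hence
$$
\Sf_2=\Big(\hbar u(\hbar-u),\ \ (z_1-z_2)^2-\hbar^2+\hbar u-u^2\Big).
$$
This ideal is symmetric in the weights $-u,\ u-\hbar,\ \hbar$ of the three loops of $\tilde Q$, although neither condition is.

Finally, let $u=-\hbar\neq0$ and $n=3$, so that \eqref{eqn:weak} holds and \eqref{eqn:geom} fails. The relations \eqref{eqn:link} become
\begin{gather*}
E_{(1,1,1)}(x,x+\hbar,y)=4\hbar^2(y-x+\hbar)(x-y+2\hbar)\,E_{(2,1)}(x,y),\\
E_{(2,1)}(x,x+2\hbar)=E_{(2,1)}(x+\hbar,x)=6\hbar^2E_{(3)}(x).
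\end{gather*}
Since $D_{(3)}=0$, membership in $\CS$ amounts to the first line alone. The second line is the additional condition that cuts out the loop-nilpotent CoHA.

\begin{thebibliography}{JN26c}

\bibitem[BD23]{BD} T.~M.~Botta, B.~Davison, \emph{Okounkov's conjecture via BPS Lie algebras}, arXiv:2312.14008.

\bibitem[BV99]{BV} M.~Brion, M.~Vergne, \emph{Arrangement of hyperplanes I: Rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ec. Norm. Sup\'er. 32 (1999).

\bibitem[Dav16]{D} B.~Davison, \emph{The integrality conjecture and the cohomology of preprojective stacks}, arXiv:1602.02110.

\bibitem[Del74]{De} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[DM21]{DM} V.~Dotsenko, S.~Mozgovoy, \emph{DT invariants from vertex algebras}, arXiv:2108.10338.

\bibitem[Efi12]{E} A.~Efimov, \emph{Cohomological Hall algebra of a symmetric quiver}, Compos. Math. 148 (2012).

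\bibitem[HT25]{HT} Y.~Hu, A.~Tsymbaliuk, \emph{Shuffle algebras and their integral forms: specialization map approach in types $C_n$ and $D_n$}, arXiv:2503.22535.

\bibitem[JN26a]{JNB} S.~Jindal, A.~Negu\c{t}, \emph{BPS Lie algebras, perverse filtrations and shuffle algebras}, arXiv:2604.00124.

\bibitem[JN26b]{JNK} S.~Jindal, A.~Negu\c{t}, \emph{$K$-theoretic Hall algebras and Coulomb branches}, arXiv:2605.19487.

\bibitem[JN26c]{JN} S.~Jindal, A.~Negu\c{t}, \emph{The loop-nilpotent cohomological Hall algebra}, arXiv:2607.23544.

\bibitem[KS11]{KS} M.~Kontsevich, Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).

\bibitem[MW26]{MW} D.~Muthiah, A.~Weekes, \emph{Coulomb branches, quantized zastavas, Kac polynomials, and shuffle algebras}, arXiv:2607.24711.

\bibitem[Neg22]{Nint} A.~Negu\c{t}, \emph{An integral form of quantum toroidal $\mathfrak{gl}_1$}, arXiv:2209.04852.

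\bibitem[Neg23]{Ngen} A.~Negu\c{t}, \emph{Generators of the preprojective CoHA of a quiver}, arXiv:2311.07566.

\bibitem[RS15]{RS} J.~Ren, Y.~Soibelman, \emph{Cohomological Hall algebras, semicanonical bases and Donaldson--Thomas invariants for 2-dimensional Calabi--Yau categories}, with an appendix by B.~Davison, arXiv:1508.06068.

\bibitem[SV17]{SV1} O.~Schiffmann, E.~Vasserot, \emph{On cohomological Hall algebras of quivers: generators}, arXiv:1705.07488.

\bibitem[SV23]{SV2} O.~Schiffmann, E.~Vasserot, \emph{Cohomological Hall algebras of quivers and Yangians}, arXiv:2312.15803.

\bibitem[Tsy18]{T} A.~Tsymbaliuk, \emph{PBWD bases and shuffle algebra realizations for $U_v(L\mathfrak{sl}_n)$, $U_{v_1,v_2}(L\mathfrak{sl}_n)$, $U_v(L\mathfrak{sl}(m|n))$ and their integral forms}, arXiv:1808.09536.

\bibitem[YZ16]{YZ} Y.~Yang, G.~Zhao, \emph{On two cohomological Hall algebras}, arXiv:1604.01477.

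\bibitem[Zel80]{Ze} A.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ec. Norm. Sup\'er. 13 (1980).

\bibitem[Zha19]{Zh} Y.~Zhao, \emph{The Feigin--Odesskii wheel conditions and sheaves on surfaces}, arXiv:1909.07870.

\end{thebibliography}

\end{document}
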